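\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[unicode=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\begin{document}

\title[The interpolation spaces between $L^{1}$ and $BMO$]{All the interpolation spaces between $L^{1}$ and $BMO$: Garsia-Rodemich spaces and partial retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the interpolation spaces between $L^{1}$ and $BMO$ on a cube are exactly the Garsia-Rodemich spaces, and that for every exact interpolation functor $F$,
\[
F(L^{1},BMO)=GaRo_{F(L^{1},L^{\infty})}.
\]
This follows from a characterization of the ordered Banach pairs that are partial retracts of $(L^{1},L^{\infty})$. It consists of one condition for each endpoint, and it yields a theorem of Wolff type: a pair is such a retract as soon as its two halves are partial retracts of $(L^{1},L^{p})$ and $(L^{p},L^{\infty})$. We deduce that exactly four of the six pairs formed by $L^{1},H^{1},BMO,L^{\infty}$ on the torus are Calder\'{o}n pairs, and that the positive results hold with any number of parameters. We also obtain the Calder\'{o}n property for the Sobolev pairs $(W^{k,1},W^{k,p})$, $p<\infty$, and for noncommutative Hardy spaces.
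\end{abstract}
\maketitle

\section{Introduction}

We begin with the theorem of Calder\'{o}n \cite{Ca} and Mityagin \cite{Mit}. For a Banach pair $\bar{A}=(A_{0},A_{1})$ let
\[
K(t,f;\bar{A})=\inf\{\Vert f_{0}\Vert_{A_{0}}+t\Vert f_{1}\Vert_{A_{1}}:f=f_{0}+f_{1}\}.
\]
One calls $\bar{A}$ a \textbf{Calder\'{o}n pair} if $K(\cdot,g;\bar{A})\leq K(\cdot,f;\bar{A})$ implies that $g=Tf$ for a linear operator $T$ bounded on both spaces. The $K$-functional of such a pair determines \emph{all} of its interpolation spaces. The theorem says that $(L^{1},L^{\infty})$ is a Calder\'{o}n pair. In harmonic analysis, however, $L^{\infty}$ usually has to be replaced by $BMO$, and $L^{1}$ by $H^{1}$. The purpose of this paper is to find out what becomes of the theorem after these replacements.

There is a natural candidate for the answer. Let $Q_{0}=[0,1]^{n}$. For $f\in L^{1}(Q_{0})$, let $\Gamma_{f}$ be the class of integrable functions $\gamma$ such that
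\[
\sum_{i}\frac{1}{|Q_{i}|}\int_{Q_{i}}\int_{Q_{i}}|f(x)-f(y)|\,dx\,dy\leq\sum_{i}\int_{Q_{i}}\gamma(x)\,dx
\]
for every family of subcubes with disjoint interiors. Extending a construction of Garsia and Rodemich \cite{GR}, Milman \cite{Mi} attached to each rearrangement invariant (r.i.) space $X$ the space $GaRo_{X}$ with the norm
\[
\Vert f\Vert_{GaRo_{X}}=\inf\{\Vert\gamma\Vert_{X}:\gamma\in\Gamma_{f}\}.
\]
Thus $GaRo_{L^{1}}=L^{1}$ and $GaRo_{L^{\infty}}=BMO$. Astashkin and Milman \cite{AM} expressed this norm through a local maximal function and concluded that each $GaRo_{X}$ is an interpolation space between $L^{1}$ and $BMO$. We show that there are no others (cf. Theorem \ref{th:garo}):
\begin{equation}
Y\text{ is an interpolation space for }(L^{1},BMO)\iff Y=GaRo_{X}\text{ for some }X.\label{intro1}
\end{equation}
The space $X$ is unique, and $F(L^{1},BMO)=GaRo_{F(L^{1},L^{\infty})}$ for every exact interpolation functor $F$.

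Let us recall the closest earlier results. Jones \cite{Jo} proved that the analytic Hardy spaces $(H^{1},H^{\infty})$ form a Calder\'{o}n pair, and Sharpley \cite{Sh} did the same for $(H^{1},L^{\infty})$ on the line. Using Brownian motion, Xu \cite{Xu} obtained the Calder\'{o}n property on $\mathbb{R}^{n}$ for $(H^{1},L^{\infty})$, and for $(L^{p},BMO)$ with $1<p<\infty$. These theorems do not cover $p=1$, which is the case needed for (\ref{intro1}). Nor do they cover $(H^{1},BMO)$, whose complex interpolation spaces and $K$-functional were found in \cite{JJ} and \cite{Jaw}.

We derive (\ref{intro1}) from a general theorem, which is the main result of the paper. A pair $\bar{A}$ is a \textbf{partial retract} of a pair $\bar{B}$ if for each $f\in A_{0}+A_{1}$ there are operators $T:\bar{A}\rightarrow\bar{B}$ and $S:\bar{B}\rightarrow\bar{A}$, with norms bounded independently of $f$, such that $STf=f$. A partial retract of $(L^{1},L^{\infty})$ inherits the whole interpolation theory of that pair. In Theorem \ref{th:main} we characterize these retracts among all pairs with $A_{1}\subset A_{0}$. It turns out that the two endpoints can be examined separately. In particular, if $A=(A_{0},A_{1})_{\theta,p}$ with $1/p=1-\theta$, then
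\begin{equation}
\begin{array}{c}
(A_{0},A_{1})\text{ is a partial}\\
\text{retract of }(L^{1},L^{\infty})
\end{array}
\iff
\begin{array}{c}
(A_{0},A)\text{ is a partial retract of }(L^{1},L^{p}),\\
(A,A_{1})\text{ is a partial retract of }(L^{p},L^{\infty}).
\end{array}
\label{intro2}
\end{equation}
This is in the spirit of Wolff's theorem \cite{Wo} and of its version for $K$-closed pairs, due to Kislyakov and Xu \cite{KX}. Those results glue norm estimates, whereas here we have to construct linear operators that are bounded at both ends. For pairs of r.i. spaces with separated Boyd indices, a criterion with one condition for each endpoint was found by Kalton \cite{Ka}. Our pairs need no lattice structure.

The practical gain is that each endpoint only has to be compared with $L^{2}$. For the spaces $L^{\infty}\subset BMO\subset H^{1}\subset L^{1}$ on the torus we arrive at a complete classification (cf. Theorems \ref{th:hardy} and \ref{th:neg}):
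\[
\begin{array}{ll}
\text{Calder\'{o}n pairs:} & (L^{1},L^{\infty}),\ (H^{1},L^{\infty}),\ (L^{1},BMO),\ (H^{1},BMO);\\
\text{not Calder\'{o}n pairs:} & (BMO,L^{\infty}),\ (L^{1},H^{1}).
\end{array}
\]
The first line also holds for the Chang-Fefferman product spaces, with any number of parameters. The second line bears on the suggestion made in \cite[Section 5]{AM} to study the pair $(BMO,L^{\infty})$ along the same lines: its $K$-functional does not determine its interpolation spaces.

We also remove the hypothesis of fundamental type from the criterion for $GaRo_{X}=X$ given in \cite{AM} (cf. Corollary \ref{cor:boyd}). Finally, in Section \ref{sec:ext} we treat Sobolev spaces, and we extend the theorem of Jones to noncommutative Hardy spaces. As in \cite{AM}, all the underlying measures are finite.

\section{Background Information}

We write $a\preceq b$ if $a\leq Cb$ with $C$ independent of the functions, sequences and indices involved, and $a\simeq b$ if $a\preceq b\preceq a$. For general background see \cite{BS}, \cite{BK}.

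\subsection{Ordered pairs}

From now on a \textbf{pair} $\bar{A}=(A_{0},A_{1})$ consists of Banach spaces with a continuous embedding $A_{1}\subset A_{0}$. After rescaling one norm we may assume that $\Vert\cdot\Vert_{A_{0}}\leq\Vert\cdot\Vert_{A_{1}}$. Then $K(t,f)=\Vert f\Vert_{A_{0}}$ for $t\geq1$. We call $\bar{A}$ \textbf{normal} if $A_{1}$ is dense in $A_{0}$ and the $A_{0}$-closure of the unit ball of $A_{1}$ is a bounded subset of $A_{1}$. In this case
\begin{equation}
K(0+,f)=0,\qquad\Vert f\Vert_{A_{1}}\preceq\sup_{t>0}K(t,f)/t.\label{normal}
\end{equation}
We then denote by $k_{f}$ the derivative of $K(\cdot,f)$ on $(0,1)$. It is a decreasing function, and $K(t,f)=\int_{0}^{t}k_{f}$ for $t\leq1$.

If $A_{1}$ is dense in $A_{0}$, the \textbf{dual pair} is $(A_{1}^{\ast},A_{0}^{\ast})$. By the Hahn-Banach theorem,
\begin{equation}
K(t,f;\bar{A})=\max\{|\ell(f)|:\Vert\ell\Vert_{A_{0}^{\ast}}\leq1,\ \Vert\ell\Vert_{A_{1}^{\ast}}\leq t\}.\label{dual}
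\end{equation}
An intermediate space $A$ is of \textbf{class} $\theta\in(0,1)$ if
\begin{equation}
\Vert f\Vert_{A}\preceq\Vert f\Vert_{A_{0}}^{1-\theta}\Vert f\Vert_{A_{1}}^{\theta},\qquad K(t,f;\bar{A})\preceq t^{\theta}\Vert f\Vert_{A}.\label{class}
\end{equation}
The real interpolation spaces $(A_{0},A_{1})_{\theta,p}$ are of class $\theta$. The two inequalities in (\ref{class}) are dual to each other. Hence, if $A_{1}$ is dense in $A$ and in $A_{0}$, then $A^{\ast}$ is of class $1-\theta$ for the dual pair.

We shall use two general theorems. The first is the \textbf{$K$-divisibility theorem} of Brudnyi and Krugljak \cite{BK}. If $K(\cdot,f)\leq\sum_{j}\varphi_{j}$, where the $\varphi_{j}$ are nonnegative and concave and $\sum_{j}\varphi_{j}(1)<\infty$, then $f=\sum_{j}f_{j}$ with $K(\cdot,f_{j})\preceq\varphi_{j}$, the constant being absolute. The second is the \textbf{Aronszajn-Gagliardo theorem} \cite{AG}. Every interpolation space for $\bar{A}$ is, up to an equivalent norm, of the form $F(\bar{A})$ with $F$ an exact interpolation functor.

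\subsection{Rearrangement invariant spaces}

Let $\bar{L}=(L^{1}(0,1),L^{\infty}(0,1))$, so that $K(t,g;\bar{L})=\int_{0}^{t}g^{\ast}$. By Calder\'{o}n's theorem \cite{Ca}, if $K(\cdot,g;\bar{L})\leq K(\cdot,h;\bar{L})$, then $g=Uh$ for an operator $U:\bar{L}\rightarrow\bar{L}$ of norm at most one.

By an \textbf{r.i. space} we mean an exact interpolation space $X$ for $\bar{L}$. Thus $\Vert g\Vert_{X}\leq\Vert h\Vert_{X}$ for $g,h$ as above. This class contains the r.i. spaces considered in \cite{AM}. For a function on $Q_{0}$ we put $\Vert f\Vert_{X}=\Vert f^{\ast}\Vert_{X}$. The lower Boyd index $\alpha_{X}$ is positive if and only if one of the operators $g(t)\mapsto g(t/s)\chi_{(0,s)}(t)$, $0<s<1$, has norm less than one on $X$.

\subsection{$BMO$ and local maximal functions}\label{sub:bmo}

On $Q_{0}$ we consider real functions modulo constants. We let
\[
\osc(f,Q)=\inf_{c}\frac{1}{|Q|}\int_{Q}|f-c|,\qquad\Vert f\Vert_{BMO}=\sup_{Q\subset Q_{0}}\osc(f,Q),
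\]
and we norm $L^{1}$ by $\osc(f,Q_{0})$. The local maximal function is
\[
M_{s}^{\#}f(x)=\sup_{Q\ni x}\inf_{c}\inf\{\alpha\geq0:|\{y\in Q:|f(y)-c|>\alpha\}|<s|Q|\}.
\]
Fix a sufficiently small $s=s(n)$. Jawerth and Torchinsky \cite{JT} proved that
\begin{equation}
K(t,f;L^{1},BMO)\simeq\int_{0}^{t}(M_{s}^{\#}f)^{\ast}.\label{JT}
\end{equation}
It is shown in the proofs of \cite[Theorems 1 and 2]{AM} that
\begin{equation}
16M_{s}^{\#}f\in\Gamma_{f},\qquad K(t,f;L^{1},BMO)\preceq\int_{0}^{t}\gamma^{\ast}\quad\text{for all }\gamma\in\Gamma_{f}.\label{AM}
\end{equation}
We also recall that (cf. \cite[Chapter 5, Theorem 8.11]{BS})
\begin{equation}
(L^{1},BMO)_{1-1/p,p}=L^{p},\qquad1<p<\infty.\label{Lp}
\end{equation}

\section{A characterization of the partial retracts of $(L^{1},L^{\infty})$}

Bounded functions that live on sets of very different sizes can be made disjoint at little cost. The following definition expresses this in terms of norms only.

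\begin{definition}
Let $(X,Y)$ be a pair. A sequence $t=(t_{j})_{j\geq0}$ of nonnegative numbers is \textbf{$R$-lacunary} if $t_{j+1}\leq t_{j}/R$ for all $j$. A sequence $u=(u_{j})_{j\geq0}$ in $Y$ is \textbf{adapted} to $t$ if
\[
\Vert u_{j}\Vert_{X}\leq t_{j},\qquad\Vert u_{j}\Vert_{Y}\leq1.
\]
For a sequence $v$ in $Y$ we let $[v]_{Y}=\sup\Vert\sum_{j}c_{j}v_{j}\Vert_{Y}$, the supremum being over finite sums with $|c_{j}|\leq1$.

The pair has \textbf{property (D)} if there are constants $C,R$ such that for every $u$ adapted to an $R$-lacunary sequence $t$ there exists $v$ with
\begin{equation}
\Vert u_{j}-v_{j}\Vert_{X}\leq Ct_{j+1}\quad(j\geq0),\qquad[v]_{Y}\leq C.\label{D}
\end{equation}
\end{definition}

Note that (\ref{D}) implies $\Vert u_{j}-v_{j}\Vert_{Y}\leq C+1$, and that $v_{j}=u_{j}$ when $t_{j+1}=0$. Property (D) is not affected by passing to equivalent norms.

\begin{example}\label{ex}
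The pair $(L^{2},L^{\infty})$, of scalar or of Hilbert space valued functions, has property (D). Take $R=2$ and let $E_{j}=\{\sum_{i>j}|u_{i}|>1\}$. By Chebyshev's inequality $|E_{j}|^{1/2}\leq2t_{j+1}$. So $v_{j}=u_{j}(1-\chi_{E_{j}})$ satisfies $\Vert u_{j}-v_{j}\Vert_{2}\leq2t_{j+1}$. If $j$ is the least index with $x\notin E_{j}$, then $\sum_{i}|v_{i}(x)|\leq|u_{j}(x)|+\sum_{i>j}|u_{i}(x)|\leq2$.
\end{example}

\begin{theorem}\label{th:main}
For a pair $\bar{A}=(A_{0},A_{1})$ the following are equivalent.

(a) $\bar{A}$ is a partial retract of $\bar{L}$.

(b) For some space $A$ of class $\theta\in(0,1)$ and some $p\in(1,\infty)$, the pairs $(A_{0},A)$ and $(A,A_{1})$ are partial retracts of $(L^{1},L^{p})$ and $(L^{p},L^{\infty})$, respectively.

(c) $\bar{A}$ is normal and, for some space $A$ of class $\theta\in(0,1)$ in which $A_{1}$ is dense, the pairs $(A,A_{1})$ and $(A^{\ast},A_{0}^{\ast})$ have property (D).

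(d) $\bar{A}$ is normal, and both $\bar{A}$ and its dual pair have property (D).

When these conditions hold, the operators in (a) can be chosen so that $Tf=k_{f}$ and $Sk_{f}=f$.
\end{theorem}

The proof rests on two lemmas. The first allows us to test property (D) on any part of the scale adjacent to the smaller space.

\begin{lemma}\label{lem:loc}
Let $Z$ be of class $\theta$ for $(X,Y)$. If $(Z,Y)$ has property (D), then so does $(X,Y)$.
\end{lemma}

\begin{proof}
Let $t$ be $R$-lacunary, where $R$ will be chosen large, and put $\tau_{j}=t_{j}^{1-\theta}$. By (\ref{class}), a sequence adapted to $t$ in $(X,Y)$ is a fixed multiple of a sequence adapted to $\tau$ in $(Z,Y)$. It therefore suffices to obtain (\ref{D}) for sequences $u$ of the latter kind.

By hypothesis $u_{j}=v_{j}+w_{j}$, where
\[
[v]_{Y}\leq C,\qquad\Vert w_{j}\Vert_{Z}\leq C\tau_{j+1},\qquad\Vert w_{j}\Vert_{Y}\leq C+1.
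\]
Apply the second inequality of (\ref{class}) to $w_{j}$ at the point $Mt_{j+1}$. (If $t_{j+1}=0$, then $w_{j}=0$.) We get $w_{j}=w_{j}^{\prime}+w_{j}^{\prime\prime}$ with
\[
\Vert w_{j}^{\prime}\Vert_{X}\leq C_{1}M^{\theta}t_{j+1},\qquad\Vert w_{j}^{\prime\prime}\Vert_{Y}\leq C_{1}M^{\theta-1}.
\]
Fix $M$ so that $C_{1}M^{\theta-1}\leq1/2$. Then $\Vert w_{j}^{\prime}\Vert_{Y}\leq C+2$, and the first inequality of (\ref{class}) gives $\Vert w_{j}^{\prime}\Vert_{Z}\preceq\tau_{j+1}$. Hence $\Vert w_{j}^{\prime\prime}\Vert_{Z}\leq C_{2}\tau_{j+1}$, with $C_{2}$ independent of $R$. If $R^{1-\theta}\geq2C_{2}$, the sequence $2w^{\prime\prime}$ is again adapted to $\tau$ in $(Z,Y)$.

Repeating the procedure, we obtain expansions convergent in $Y$,
\[
u_{j}=\sum_{m\geq0}2^{-m}v_{j}^{(m)}+\sum_{m\geq0}2^{-m}w_{j}^{\prime(m)}.
\]
The first sums form a sequence with $[\,\cdot\,]_{Y}\leq2C$. The second sum has $X$-norm at most $2C_{1}M^{\theta}t_{j+1}$.
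\end{proof}

\begin{lemma}\label{lem:nec}
Let $1<p<\infty$.

(i) A partial retract of $(L^{p},L^{\infty})$ has property (D).

(ii) If $(A_{0},A)$ is a partial retract of $(L^{1},L^{p})$, then $(A^{\ast},A_{0}^{\ast})$ has property (D).
\end{lemma}

\begin{proof}
We pass through an auxiliary property of a pair $(X,Y)$.

\smallskip\noindent$(\ast)$ There is a constant $C$ such that, if $\lambda\geq2$ and $u$ is adapted to a $2\lambda$-lacunary sequence $t$, then there exists $v$ with
\begin{equation}
\sum_{j}\lambda^{j}v_{j}=\sum_{j}\lambda^{j}u_{j},\qquad\Vert v_{j}\Vert_{X}\leq Ct_{j},\qquad[v]_{Y}\leq C.\label{star}
\end{equation}
Both series converge absolutely in $X$.

\smallskip\emph{Step 1. The pair $(L^{q},L^{\infty})$, $1<q<\infty$, satisfies $(\ast)$.} Let $h=\sum\lambda^{j}u_{j}$. Put $E_{0}=\{|h|\leq4\}$, $E_{j}=\{4\lambda^{j-1}<|h|\leq4\lambda^{j}\}$ for $j\geq1$, and $v_{j}=\lambda^{-j}h\chi_{E_{j}}$. Clearly $[v]_{L^{\infty}}\leq4$. Since $|\sum_{i<j}\lambda^{i}u_{i}|\leq2\lambda^{j-1}$, on $E_{j}$ we have $|h|\leq2|\sum_{i\geq j}\lambda^{i}u_{i}|$. Hence $\Vert v_{j}\Vert_{q}\leq4t_{j}$.

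\smallskip\emph{Step 2. The pairs in (i) and (ii) satisfy $(\ast)$.} In case (i), choose $S,T$ for the element $\sum\lambda^{j}u_{j}$. Apply Step 1 to $(Tu_{j})$ and map the result back by $S$.

In case (ii), note first that $A$ is dense in $A_{0}$, because $L^{p}$ is dense in $L^{1}$. Let $\ell=\sum\lambda^{j}u_{j}\in A^{\ast}$. Let $\mathcal{K}$ be the set of all sums $\sum\lambda^{j}v_{j}$ with $\Vert v_{j}\Vert_{A^{\ast}}\leq Ct_{j}$ and $[v]_{A_{0}^{\ast}}\leq C$. These sequences $v$ form a compact set for the product of the weak$^{\ast}$ topologies of $A_{0}^{\ast}$, and the sums converge in $A^{\ast}$ uniformly in $v$. So $\mathcal{K}$ is a convex, weak$^{\ast}$ compact subset of $A^{\ast}$.

Given $f\in A$, choose $S,T$ with $STf=f$. Apply Step 1 to $(S^{\ast}u_{j})$ in $(L^{p^{\prime}},L^{\infty})$, and then apply $T^{\ast}$. This shows that $T^{\ast}S^{\ast}\ell\in\mathcal{K}$, for a constant $C$ that depends only on the pair. But $(T^{\ast}S^{\ast}\ell)(f)=\ell(f)$. Thus no $f\in A$ separates $\ell$ from $\mathcal{K}$, and $\ell\in\mathcal{K}$.

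\smallskip\emph{Step 3. $(\ast)$ implies (D).} Take $\lambda=4(C+1)$ and $R=2\lambda$. For $u,v$ as in (\ref{star}), put
\[
z_{j}=\lambda^{-j}\sum_{i\geq j}\lambda^{i}(u_{i}-v_{i})=-\lambda^{-j}\sum_{i<j}\lambda^{i}(u_{i}-v_{i}).
\]
The first expression gives $\Vert z_{j}\Vert_{X}\leq\lambda t_{j}/2$, and the second gives $\Vert z_{j}\Vert_{Y}\leq1/2$. Moreover $u_{j}-v_{j}=z_{j}-\lambda z_{j+1}$. With $w_{j}=-\lambda z_{j+1}$ and $u_{j}^{\prime}=2z_{j}$ we therefore have
\[
u_{j}=v_{j}+w_{j}+\tfrac{1}{2}u_{j}^{\prime},\qquad\Vert w_{j}\Vert_{X}\leq\lambda^{2}t_{j+1},\qquad u^{\prime}\text{ adapted to }\lambda t.
\]

We iterate, starting from $u^{(0)}=u$. At stage $m$ the sequence $u^{(m)}$ is adapted to $\lambda^{m}t$. To make up for the factor $\lambda^{m}$, we apply the above decomposition separately on each residue class of indices modulo $m+1$. This gives $u_{j}^{(m)}=v_{j}^{(m)}+w_{j}^{(m)}+\frac{1}{2}u_{j}^{(m+1)}$, where $u^{(m+1)}$ is adapted to $\lambda^{m+1}t$ and
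\[
[v^{(m)}]_{Y}\leq(m+1)C,\qquad\Vert w_{j}^{(m)}\Vert_{X}\leq\lambda^{m+2}t_{j+m+1}\leq\lambda^{2}t_{j+1}.
\]
Since $2^{-m}u_{j}^{(m)}\rightarrow0$ in $Y$, the sequence $\sum_{m}2^{-m}v^{(m)}$ satisfies (\ref{D}) with the constant $2\lambda^{2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
$(a)\rightarrow(b)$. Take $A=(A_{0},A_{1})_{1-1/p,p}$. By interpolation, the same operators $S,T$ serve for both halves.

$(b)\rightarrow(c)$. The identity $f=STf$ and the density of $L^{\infty}$ in $L^{p}$ and in $L^{1}$ show that $A_{1}$ is dense in $A$, and $A$ in $A_{0}$. Suppose that $\Vert f_{m}\Vert_{A_{1}}\leq1$ and $f_{m}\rightarrow f$ in $A_{0}$. By (\ref{class}), $f_{m}\rightarrow f$ in $A$. Choose $S,T$ for $f$ in the pair $(A,A_{1})$. Then $Tf_{m}\rightarrow Tf$ in $L^{p}$, so $\Vert Tf\Vert_{\infty}\preceq1$ and $\Vert f\Vert_{A_{1}}\preceq1$. Thus $\bar{A}$ is normal. The rest is Lemma \ref{lem:nec}.

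$(c)\rightarrow(d)$. Apply Lemma \ref{lem:loc} to $\bar{A}$ and to its dual pair.

$(d)\rightarrow(a)$. Let $C,R$ be constants for which both pairs have property (D), with $R\geq2(C+1)$. Fix $f\neq0$ and write $\varphi(t)=K(t,f)$, $\varphi(0)=0$.

We use a standard discretization of $\varphi$ (cf. \cite{Ja}, \cite{BK}). Put $t_{0}=1$. Given $t_{j}>0$, let $\lambda_{j}=\varphi(t_{j})/t_{j}$, and let $t_{j+1}$ be the largest $t\in(0,t_{j})$ such that
\begin{equation}
\varphi(t)\leq\varphi(t_{j})/R\qquad\text{and}\qquad\varphi(t)/t\geq R\lambda_{j}.\label{disc}
\end{equation}
If there is no such $t$, put $t_{i}=0$ for all $i>j$. The sequence $t$ is $R$-lacunary. The sums and suprema below run over the indices with $t_{j}>0$, and sequences of vectors are taken to be zero at the other indices. We claim that
\begin{equation}
\varphi(t)\leq R\sup_{j}\lambda_{j}\min(t,t_{j}),\qquad t>0.\label{sup}
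\end{equation}
This is clear for $t\geq1$, so let $t_{j+1}<t\leq t_{j}$. If $t_{j+1}>0$, one of the inequalities (\ref{disc}) is an equality at $t_{j+1}$. Accordingly, $\varphi(t)\leq R\lambda_{j+1}t_{j+1}$ or $\varphi(t)\leq R\lambda_{j}t$. If $t_{j+1}=0$, then the second inequality in (\ref{disc}) fails near $0$, because the first one holds there. So again $\varphi(t)\leq R\lambda_{j}t$.

\smallskip\emph{Construction of $S$.} By (\ref{sup}), $K$-divisibility and (\ref{normal}), we can write $f=C_{1}\sum\lambda_{j}u_{j}$, where $u$ is adapted to $t$ and $C_{1}$ does not depend on $f$. Let $v$ be as in (\ref{D}). Then $\Vert v_{j}\Vert_{A_{0}}\leq2t_{j}$, and
\[
\sum_{j}\lambda_{j}u_{j}=\sum_{j}\lambda_{j}v_{j}+\frac{1}{2}\sum_{j}\lambda_{j}u_{j}^{\prime},\qquad u_{0}^{\prime}=0,\quad u_{j+1}^{\prime}=\frac{2\lambda_{j}}{\lambda_{j+1}}(u_{j}-v_{j}).
\]
(If $t_{j+1}=0$, then $u_{j}=v_{j}$, and no term is lost.) Since $\lambda_{j+1}\geq2(C+1)\lambda_{j}$, the sequence $u^{\prime}$ is adapted to $t$. Iterating, we find
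\[
f=\sum_{j}\lambda_{j}y_{j},\qquad\Vert y_{j}\Vert_{A_{0}}\leq4C_{1}t_{j},\qquad[y]_{A_{1}}\leq2CC_{1}.
\]
Define
\[
Sh=\sum_{j}\frac{\lambda_{j}}{\varphi(t_{j})-\varphi(t_{j+1})}\Big(\int_{t_{j+1}}^{t_{j}}h\Big)y_{j}.
\]
Then $Sk_{f}=f$. The coefficient of $y_{j}$ has modulus at most $2t_{j}^{-1}\int_{t_{j+1}}^{t_{j}}|h|$. Hence the series converges in $A_{0}$, and $\Vert Sh\Vert_{A_{0}}\preceq\Vert h\Vert_{1}$. Its partial sums have $A_{1}$-norms $\preceq\Vert h\Vert_{\infty}$. By normality, $\Vert Sh\Vert_{A_{1}}\preceq\Vert h\Vert_{\infty}$.

\smallskip\emph{Construction of $T$.} By (\ref{dual}), there is a sequence $(\ell_{j})$, adapted to $t$ in the dual pair, with $\ell_{j}(f)=\varphi(t_{j})$. Property (D) provides functionals $m_{j}$ with $\Vert\ell_{j}-m_{j}\Vert_{A_{1}^{\ast}}\leq Ct_{j+1}$ and $[m]_{A_{0}^{\ast}}\leq C$. Using (\ref{dual}) once more,
\[
|\ell_{j}(f)-m_{j}(f)|\leq(C+1)\varphi(t_{j+1})\leq\varphi(t_{j})/2.
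\]
Let
\[
T_{0}x=\sum_{j}t_{j}^{-1}m_{j}(x)\chi_{(t_{j}/2,t_{j})}.
\]
We have $\Vert T_{0}x\Vert_{1}\leq\sum_{j}|m_{j}(x)|\leq C\Vert x\Vert_{A_{0}}$ and $\Vert T_{0}x\Vert_{\infty}\leq2\Vert x\Vert_{A_{1}}$. For each $j$, $|T_{0}f|\geq\lambda_{j}/2$ on a set of measure $t_{j}/2$. In view of (\ref{sup}),
\[
K(t,k_{f};\bar{L})=\varphi(t)\leq4RK(t,T_{0}f;\bar{L}).
\]
Calder\'{o}n's theorem gives $U:\bar{L}\rightarrow\bar{L}$, of norm at most $4R$, with $UT_{0}f=k_{f}$. We take $T=UT_{0}$.
\end{proof}

For an r.i. space $X$ let $\bar{A}_{X}=\{f\in A_{0}:k_{f}\in X\}$, with the norm $\Vert k_{f}\Vert_{X}$.

\begin{corollary}\label{cor:all}
Suppose that $\bar{A}$ satisfies the conditions of Theorem \ref{th:main}. Then $\bar{A}$ is a Calder\'{o}n pair, and its interpolation spaces are exactly the spaces $\bar{A}_{X}$. For every exact interpolation functor $F$ we have $F(\bar{A})=\bar{A}_{F(\bar{L})}$, with constants of equivalence independent of $F$.
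\end{corollary}

\begin{proof}
If $K(\cdot,g)\leq K(\cdot,f)$, we map $f$ to $k_{f}$, then $k_{f}$ to $k_{g}$ by Calder\'{o}n's theorem, and finally $k_{g}$ to $g$. The relations $Tf=k_{f}$ and $Sk_{f}=f$ give $\Vert f\Vert_{F(\bar{A})}\simeq\Vert k_{f}\Vert_{F(\bar{L})}$. The description of the interpolation spaces now follows from the Aronszajn-Gagliardo theorem, applied to $\bar{A}$ and to $\bar{L}$.
\end{proof}

In applications, property (D) for a dual pair will come from the next observation.

\begin{lemma}\label{lem:sub}
Let $\bar{B}$ and $\bar{E}$ be pairs, in each of which the smaller space is dense. Let $U:\bar{B}\rightarrow\bar{E}$ be a bounded operator such that $K(t,f;\bar{B})\preceq K(t,Uf;\bar{E})$. If the dual pair of $\bar{E}$ has property (D), then so does the dual pair of $\bar{B}$.
\end{lemma}

\begin{proof}
Let $(\ell_{j})$ be adapted to $t$ in the dual pair of $\bar{B}$. Then $|\ell_{j}(f)|\leq CK(t_{j},Uf;\bar{E})$. By the Hahn-Banach theorem $\ell_{j}=CU^{\ast}b_{j}$, where $(b_{j})$ is adapted to $t$ in the dual pair of $\bar{E}$. Apply property (D) to $(b_{j})$ and map the result by $CU^{\ast}$.
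\end{proof}

\section{The interpolation spaces for $(L^{1},BMO)$ via Garsia-Rodemich conditions}

We keep the conventions of Section \ref{sub:bmo}. Constants in this section depend only on $n$, and $|x|=\max_{i}|x_{i}|$.

\begin{theorem}\label{th:garo}
The pair $(L^{1}(Q_{0}),BMO(Q_{0}))$ is a partial retract of $\bar{L}$, and hence a Calder\'{o}n pair. For every exact interpolation functor $F$,
\[
F(L^{1},BMO)=GaRo_{F(L^{1},L^{\infty})},
\]
with constants of equivalence depending only on $n$. Up to equivalence of norms, $X\mapsto GaRo_{X}$ is a bijection from the r.i. spaces onto the interpolation spaces for $(L^{1},BMO)$.
\end{theorem}

We need a version of the Whitney regularization. For $x\in Q_{0}$ and $r>0$, fix a subcube $Q(x,r)$ of $Q_{0}$, of side $\min(2r,1)$, that contains $\{y\in Q_{0}:|y-x|\leq r\}$.

\begin{lemma}\label{lem:wh}
Let $G\subset Q_{0}$ be closed and nonempty, and let $d=\dist(\cdot,G)$. For every $u\in BMO$ there is a function $v$ with the following properties.

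(i) $\int_{Q_{0}}|u-v|\preceq|Q_{0}\setminus G|\,\Vert u\Vert_{BMO}$.

(ii) If a cube $Q\subset Q_{0}$ has center $x$ and side $l$, and $l+d(x)\leq r\leq2(l+d(x))$, then
\[
\osc(v,Q)\preceq\frac{l}{r}\osc(u,Q(x,r)).
\]
\end{lemma}

\begin{proof}
Put $\rho=d/4$, and for $y,z\in Q_{0}$ let $\Phi_{y}(z)=z+\rho(z)(y-z)\in Q_{0}$. Fix a smooth $\eta\geq0$, supported inside $Q_{0}$, with $\int\eta=1$. Define
\[
v(z)=\int u(\Phi_{y}(z))\eta(y)\,dy.
\]
Then $v=u$ on $G$. We have $|\Phi_{y}(z)-z|\leq\rho(z)$, and $z\mapsto\Phi_{y}(z)-z$ is Lipschitz with constant $1/2$. So $\Phi_{y}$ has a $2$-Lipschitz inverse. Consequently, if $\Phi_{y}(B)\subset B^{\prime}$ for all $y$, then for every constant $c$,
\begin{equation}
\int_{B}|v-c|\leq2^{n}\int_{B^{\prime}}|u-c|.\label{bilip}
\end{equation}

(i) By Vitali's lemma there are points $x_{i}\notin G$ such that the sets $B_{i}=\{z\in Q_{0}:|z-x_{i}|\leq d(x_{i})\}$ cover $Q_{0}\setminus G$, while the corresponding sets with radii $d(x_{i})/5$ are disjoint. The latter do not meet $G$, so $\sum_{i}d(x_{i})^{n}\preceq|Q_{0}\setminus G|$. Applying (\ref{bilip}) with $B=B_{i}$ and $B^{\prime}=Q(x_{i},2d(x_{i}))$, we get $\int_{B_{i}}|u-v|\preceq d(x_{i})^{n}\Vert u\Vert_{BMO}$. It remains to sum over $i$.

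(ii) We have $\Phi_{y}(Q)\subset Q(x,r)$. If $d(x)\leq l$, then $r\simeq l$, and the assertion follows from (\ref{bilip}). If $d(x)>l$, then $\rho\simeq r$ on $Q$, and for $z\in Q$,
\[
v(z)-c=\int_{Q(x,r)}\rho(z)^{-n}\eta\Big(z+\frac{w-z}{\rho(z)}\Big)(u(w)-c)\,dw.
\]
The kernel is Lipschitz in $z\in Q$ with constant $\preceq r^{-n-1}$, which gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:garo}]
We verify condition (d) of Theorem \ref{th:main}. The pair is clearly normal.

\emph{The dual pair.} Apply Lemma \ref{lem:sub} with $Uf=f-\int_{Q_{0}}f$. Together with Example \ref{ex}, it shows that the dual of the pair $(L^{1},L^{2})$, taken modulo constants, has property (D). By (\ref{Lp}) and Lemma \ref{lem:loc}, so does the dual of $(L^{1},BMO)$.

\emph{The pair itself.} Let $u$ be adapted to a $2$-lacunary sequence $t$, and choose representatives with $\int|u_{j}|\leq t_{j}$. Let $M$ be the Hardy-Littlewood maximal operator over subcubes of $Q_{0}$, and put
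\[
h_{j}=\sum_{i>j}|u_{i}|,\qquad G_{j}=\{Mh_{j}\leq1\}.
\]
The sets $G_{j}$ are closed, and $|Q_{0}\setminus G_{j}|\preceq t_{j+1}$ by the weak type inequality. Let $v_{j}$ be given by Lemma \ref{lem:wh} for $u_{j}$ and $G_{j}$, and let $v_{j}=0$ if $G_{j}$ is empty. In both cases $\osc(u_{j}-v_{j},Q_{0})\preceq|Q_{0}\setminus G_{j}|\preceq t_{j+1}$.

Fix a cube $Q$ with center $x$ and side $l$. For $m\geq0$, let $J_{m}$ be the set of indices $j$ for which $G_{j}\neq\varnothing$ and
\[
2^{m-1}l<l+\dist(x,G_{j})\leq2^{m}l.
\]
If $j_{0}=\min J_{m}$, the cube $Q^{m}=Q(x,2^{m}l)$ meets $G_{j_{0}}$. Therefore
\[
\sum_{j\in J_{m}}\osc(u_{j},Q^{m})\leq\Vert u_{j_{0}}\Vert_{BMO}+\frac{1}{|Q^{m}|}\int_{Q^{m}}h_{j_{0}}\leq2.
\]
By Lemma \ref{lem:wh}(ii), $\sum_{j}\osc(v_{j},Q)\preceq\sum_{m}2^{-m}$. Thus $[v]_{BMO}\preceq1$, and the pair has property (D).

\emph{The spaces.} Corollary \ref{cor:all} now applies. By (\ref{JT}) and (\ref{AM}), $\Vert f\Vert_{GaRo_{X}}\simeq\Vert k_{f}\Vert_{X}$ for every r.i. space $X$. It only remains to see that $GaRo_{X}$ determines $X$.

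For $k\geq1$ let $P_{k}=[2^{-k},2^{1-k}]^{n}$. Let $r_{k}$ be $1$ on one half of $P_{k}$, $-1$ on the other half, and $0$ elsewhere. Given $g\in L^{1}(0,1)$, put $f=\sum_{k}g^{\ast}(|P_{k}|)r_{k}$, so that $\int_{0}^{t}f^{\ast}\simeq\int_{0}^{t}g^{\ast}$. The operator $u\mapsto\sum_{k}|P_{k}|^{-1}(\int ur_{k})r_{k}$ maps $(L^{1},BMO)$ into $(L^{1},L^{\infty})$ and fixes $f$. Hence $K(t,f;L^{1},BMO)\simeq\int_{0}^{t}f^{\ast}$, and $\Vert f\Vert_{GaRo_{X}}\simeq\Vert g\Vert_{X}$.
\end{proof}

By \cite[Theorem 2]{AM}, $\alpha_{X}>0$ implies $GaRo_{X}=X$. The converse was obtained there for spaces of fundamental type. It holds without that restriction.

\begin{corollary}\label{cor:boyd}
If $X$ is an r.i. space and $GaRo_{X}\subset X$, then $\alpha_{X}>0$.
\end{corollary}

\begin{proof}
Let $Hg(t)=\int_{t}^{1}g(s)\,ds/s$ and $Vg(x)=Hg(|x|^{n})$. The functions $Vg$ and $Hg$ are equimeasurable, so $V$ is bounded on $L^{1}$. If $g$ is bounded, $Vg$ is a Lipschitz function of $\log|x|$, and $\Vert Vg\Vert_{BMO}\preceq\Vert g\Vert_{\infty}$. By Theorem \ref{th:garo}, $V$ maps $X$ into $GaRo_{X}\subset X$. By the closed graph theorem, $H$ is bounded on $X$. But $Hg^{\ast}(t)\geq g^{\ast}(t/s)\log(1/s)$ for $t<s<1$. So the compression by $s$ has norm at most $\Vert H\Vert/\log(1/s)$, which is less than one for small $s$.
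\end{proof}

\section{Hardy spaces with one and several parameters}

Let $\mathbb{T}^{n}=\mathbb{T}^{n_{1}}\times\cdots\times\mathbb{T}^{n_{d}}$. Let $\{\psi_{\nu}\}$ be the tensor product of the periodic Meyer wavelet bases of the $d$ factors, constants included, and let $R_{\nu}$ be the dyadic rectangle associated with $\psi_{\nu}$. Put
\[
Uf=\big(\langle f,\psi_{\nu}\rangle|R_{\nu}|^{-1/2}\chi_{R_{\nu}}\big)_{\nu},\qquad\sigma f=|Uf|_{\ell^{2}}.
\]
We define $H^{1}=\{f\in L^{1}:\sigma f\in L^{1}\}$, with the norm $\Vert\sigma f\Vert_{1}$, and $BMO=(H^{1})^{\ast}$. For $d=1$ these are the usual periodic spaces \cite{Me}, and for $d>1$ they are the product spaces of Chang and Fefferman \cite{CF}. We only use the standard facts that finite wavelet sums are dense in $H^{1}$ and that
\[
\Vert f\Vert_{1}\preceq\Vert\sigma f\Vert_{1},\qquad\Vert\sigma f\Vert_{p}\simeq\Vert f\Vert_{p}\quad(1<p<\infty).
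\]
In particular $L^{\infty}\subset BMO\subset L^{2}\subset H^{1}\subset L^{1}$.

\begin{theorem}\label{th:hardy}
For every $d\geq1$, the pairs $(H^{1},BMO)$, $(L^{1},BMO)$ and $(H^{1},L^{\infty})$ are partial retracts of $\bar{L}$. Hence they are Calder\'{o}n pairs, and Corollary \ref{cor:all} describes all their interpolation spaces.
\end{theorem}

\begin{proof}
We verify condition (c) of Theorem \ref{th:main} with $A=L^{2}$. The space $L^{\infty}$ is dense in $L^{2}$, $H^{1}$ and $L^{1}$. The unit balls of $L^{\infty}$ and $BMO$ are weakly compact in $L^{2}$, hence closed in $L^{1}$ and in $H^{1}$. So the three pairs are normal.

We start with the usual splitting of a wavelet series. Given $f\in H^{1}$ and $\lambda\geq0$, let $\Omega=\{\sigma f>\lambda\}$. Let $f_{0}$ be the part of the expansion of $f$ with $|R_{\nu}\cap\Omega|>|R_{\nu}|/2$. By the $L^{2}$ bound for the strong maximal operator, the union of these rectangles has measure $\preceq|\Omega|$. Therefore
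\[
\Vert f_{0}\Vert_{H^{1}}\preceq\int_{\Omega}\sigma f+\lambda|\Omega|\leq2\int_{\Omega}\sigma f,\qquad\Vert f-f_{0}\Vert_{2}^{2}\leq2\int_{\mathbb{T}^{n}\setminus\Omega}(\sigma f)^{2}.
\]
Take $\lambda=(\sigma f)^{\ast}(t^{2})$ and recall Holmstedt's formula,
\[
K(t,h;L^{1},L^{2})\simeq\int_{0}^{t^{2}}h^{\ast}+t\Big(\int_{t^{2}}^{1}(h^{\ast})^{2}\Big)^{1/2},\qquad0<t\leq1.
\]
We obtain
\begin{equation}
K(t,f;H^{1},L^{2})\preceq K(t,\sigma f;L^{1},L^{2})=K(t,Uf;L^{1}(\ell^{2}),L^{2}(\ell^{2})).\label{Kcl}
\end{equation}
By Lemma \ref{lem:sub} and Example \ref{ex}, the pair $(L^{2},BMO)$ has property (D). So does $(L^{2},L^{\infty})$. In all three cases, $(A,A_{1})$ and $(A^{\ast},A_{0}^{\ast})$ are among these two pairs.

It remains to check that $L^{2}$ is of class $1/2$. By (\ref{Kcl}), $K(t,f;H^{1},L^{2})\preceq t^{1/2}\Vert f\Vert_{4/3}$. By (\ref{dual}), this implies $\Vert u\Vert_{4}^{2}\preceq\Vert u\Vert_{2}\Vert u\Vert_{BMO}$. Combining with H\"{o}lder's inequality $\Vert u\Vert_{2}^{3}\leq\Vert u\Vert_{1}\Vert u\Vert_{4}^{2}$, we get
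\[
\Vert u\Vert_{2}^{2}\preceq\Vert u\Vert_{1}\Vert u\Vert_{BMO},\qquad u\in BMO.
\]
Another application of (\ref{dual}) turns this into $K(t,f;H^{1},L^{\infty})\preceq t^{1/2}\Vert f\Vert_{2}$. Since $H^{1}\subset L^{1}$ and $L^{\infty}\subset BMO$, the last two estimates give (\ref{class}) for all three pairs.
\end{proof}

\section{The pairs $(BMO,L^{\infty})$ and $(L^{1},H^{1})$}

In this section $d=1$. On functions of $\log|x|$, the pair $(BMO,L^{\infty})$ behaves like the pair formed by the Lipschitz and the bounded functions. The Calder\'{o}n property is known to fail for various pairs of smoothness spaces (cf. \cite{Cw}, \cite{BSh}), and this suggests the next result.

\begin{theorem}\label{th:neg}
Neither $(BMO,L^{\infty})$ nor $(L^{1},H^{1})$ is a Calder\'{o}n pair.
\end{theorem}

\begin{proof}
Identify $\mathbb{T}^{n}$ with $[-\frac{1}{2},\frac{1}{2})^{n}$. For $m\geq0$ let $D_{m}=\{2^{-m-2}<|x|\leq2^{-m-1}\}$ and $\delta_{m}=|D_{m}|^{-1}\chi_{D_{m}}$. For a sequence $a$ with $a(0)=0$, let $\tilde{a}$ be the function equal to $a(m)$ on $D_{m}$. Since $\log|x|\in BMO$, and $\delta_{m+1}-\delta_{m}$ is a bounded multiple of an atom,
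\begin{equation}
\Vert\tilde{a}\Vert_{BMO}\preceq\sup_{m}|a(m+1)-a(m)|,\qquad\Vert\delta_{m+1}-\delta_{m}\Vert_{H^{1}}\preceq1.\label{lip}
\end{equation}

We construct two biorthogonal systems, indexed by the positive integers. For the first, let $a_{k}$ equal $1$ at $2^{k}$, vanish outside $(2^{k-1},2^{k+1})$, and be linear on the two remaining intervals. Put $u_{k}=\tilde{a}_{k}$ and $\xi_{k}=\delta_{2^{k}}-\delta_{0}$. By (\ref{lip}),
\begin{equation}
[(u_{k})]_{L^{\infty}}\preceq1,\qquad[(2^{k}u_{k})]_{BMO}\preceq1.\label{unc}
\end{equation}
For the second, let $r\geq0$, $N_{r}=2^{2^{r+1}}$, and consider the sets of integers $B_{r}=[2^{r},2^{r+1})$ and $W_{r}=[N_{r},2N_{r})$. For $j\in B_{r}$ put
\[
s_{j}(m)=\sin(\pi2^{-j}m)\chi_{W_{r}}(m),\qquad e_{j}=\tilde{s}_{j},\qquad\phi_{j}=\frac{2}{N_{r}}\sum_{m\in W_{r}}s_{j}(m)\delta_{m}.
\]
The sets $W_{r}$ are disjoint, and each consists of full periods of the corresponding sines. Hence $\langle e_{i},\phi_{j}\rangle$ is $1$ for $i=j$ and $0$ otherwise. Summation by parts gives
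\begin{equation}
\phi_{j}=\frac{2}{N_{r}}\sum_{m\in W_{r}}b_{j}(m)(\delta_{m}-\delta_{m+1}),\qquad|b_{j}(m)|\leq2^{j}.\label{parts}
\end{equation}

The first system satisfies
\[
\Vert u_{k}\Vert_{\infty}\leq1,\quad\Vert u_{k}\Vert_{BMO}\preceq2^{-k},\quad\Vert\xi_{k}\Vert_{1}\leq2,\quad\Vert\xi_{k}\Vert_{H^{1}}\preceq2^{k},
\]
and $e_{k},\phi_{k}$ satisfy the same estimates. Let
\[
u=\sum2^{k/2}u_{k},\quad e=\sum2^{k/2}e_{k},\quad\xi=\sum2^{-k/2}\xi_{k},\quad\phi=\sum2^{-k/2}\phi_{k}.
\]
The $K$-functionals of $u,e$ in $(BMO,L^{\infty})$, and of $\xi,\phi$ in $(L^{1},H^{1})$, are all $\simeq\min(t^{1/2},1)$. The upper bounds follow by summing the estimates above. The lower bounds follow from biorthogonality:
\[
2^{k/2}=\langle u,\xi_{k}\rangle\preceq2^{k}K(2^{-k},u),\qquad2^{-k/2}=\langle u_{k},\xi\rangle\preceq K(2^{-k},\xi),
\]
and likewise for $e$ and $\phi$.

Now let $V$ be any bounded operator on $(BMO,L^{\infty})$, and put
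\[
y_{k}(m)=\langle Vu_{k},\delta_{m}\rangle,\qquad\mu_{jk}=2^{(k-j)/2}\langle Vu_{k},\phi_{j}\rangle.
\]
Let $\beta_{k}^{r}$ be the average of $|y_{k}(m)|+2^{k}|y_{k}(m+1)-y_{k}(m)|$ over $m\in W_{r}$. By (\ref{lip}) and (\ref{unc}), $\sum_{k}\beta_{k}^{r}\preceq1$, uniformly in $r$. From the definition of $\phi_{j}$ and (\ref{parts}),
\[
|\mu_{jk}|\leq2\cdot2^{-|j-k|/2}\beta_{k}^{r},\qquad j\in B_{r}.
\]
Since also $\sum_{k\in B_{r}}\sum_{j\notin B_{r}}2^{-|j-k|/2}\preceq1$, we conclude that, uniformly in $r$,
\begin{equation}
\sum_{j\in B_{r}}\sum_{k}|\mu_{jk}|\preceq1,\qquad\sum_{k\in B_{r}}\sum_{j}|\mu_{jk}|\preceq1.\label{matrix}
\end{equation}

If $(BMO,L^{\infty})$ were a Calder\'{o}n pair, we could choose $V$ with $Vu=e$. Then $\sum_{k}\mu_{jk}=1$ for all $j$. If $(L^{1},H^{1})$ were a Calder\'{o}n pair, we could choose an operator $T$ on it with $T\phi=\xi$, and take $V=T^{\ast}$. Then $\sum_{j}\mu_{jk}=1$ for all $k$. As $B_{r}$ has $2^{r}$ elements, both conclusions contradict (\ref{matrix}).
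\end{proof}

\begin{remark}
The same proof works on a cube in place of the torus. We do not know a description of all the interpolation spaces for these two pairs.
\end{remark}

\section{Extensions to Sobolev spaces and operator algebras}\label{sec:ext}

We close with two applications in which Theorem \ref{th:main} is combined with a known formula for the $K$-functional.

Let $W^{k,p}=W^{k,p}(\mathbb{T}^{n})$, $k\in\mathbb{N}$, and let $Df=(\partial^{\alpha}f)_{|\alpha|\leq k}$. By the theorem of DeVore and Scherer \cite{DS} (see also \cite{Bo}),
\begin{equation}
K(t,f;W^{k,1},W^{k,q})\simeq K(t,Df;L^{1},L^{q}),\qquad1<q\leq\infty.\label{DS}
\end{equation}
Let $W^{k}BMO=(1-\Delta)^{-k/2}BMO$, with the one-parameter space $BMO$. Smooth Fourier multipliers of order zero are bounded on $BMO$. Hence $W^{k}BMO$ contains $W^{k,\infty}$ and is mapped by $D$ into $BMO$.

\begin{theorem}
The pair $(W^{k,1},W^{k}BMO)$ is a partial retract of $\bar{L}$. For $1<p<\infty$, $(W^{k,1},W^{k,p})$ is a Calder\'{o}n pair.
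\end{theorem}

\begin{proof}
By (\ref{DS}) with $q=\infty$ and the periodic form of (\ref{Lp}),
\[
(W^{k,1},W^{k}BMO)_{1-1/p,p}=W^{k,p}.
\]
We verify condition (c) of Theorem \ref{th:main} with $A=W^{k,2}$. Smooth functions are dense in $A$ and in $W^{k,1}$, and the unit ball of $W^{k}BMO$ is weakly compact in $A$. So the pair is normal. The pair $(A,W^{k}BMO)$ is isomorphic to $(L^{2},BMO)$, which has property (D) by the proof of Theorem \ref{th:hardy}. The dual pair of $(W^{k,1},A)$ has property (D) by (\ref{DS}) with $q=2$, Lemma \ref{lem:sub} and Example \ref{ex}.

By interpolation, $(W^{k,1},W^{k,p})$ is a partial retract of $(L^{1},L^{p})$. The latter is a Calder\'{o}n pair \cite{Sp}, and this property passes to partial retracts.
\end{proof}

\begin{remark}
The choice of $BMO$ is not an accident of the proof. Curc\u{a} \cite{Cu} showed that on $\mathbb{R}^{n}$, $n\geq2$, the complex method applied to $(W^{k,1},W^{k,\infty})$ does not give $W^{k,p}$, although the real method does.
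\end{remark}

Now let $\mathcal{M}$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Let $\mathcal{A}\subset\mathcal{M}$ be a finite maximal subdiagonal algebra in the sense of Arveson \cite{Ar}, and let $E$ be the $\tau$-preserving expectation onto $\mathcal{A}\cap\mathcal{A}^{\ast}$. Denote by $H^{p}(\mathcal{A})$ the closure of $\mathcal{A}$ in $L^{p}(\mathcal{M})$. Examples are $H^{\infty}$ of the disc and the algebras of upper triangular matrices. We need two facts. The first, which goes back to Pisier \cite{Pi} (see \cite[Section 8]{PX}), is
\begin{equation}
K(t,f;H^{1}(\mathcal{A}),H^{q}(\mathcal{A}))\simeq K(t,f;L^{1}(\mathcal{M}),L^{q}(\mathcal{M})),\qquad1<q\leq\infty.\label{PX}
\end{equation}
The second is that every positive invertible $w\in\mathcal{M}$ can be written as $w=\Phi\Phi^{\ast}$, where $\Phi,\Phi^{-1}\in\mathcal{A}$, $E\Phi\geq0$ and $\tau(\log E\Phi)=\frac{1}{2}\tau(\log w)$. There is also a factorization $w=\Psi^{\ast}\Psi$ with the same properties (cf. \cite{Ar}, \cite{La}). As $\tau(\Phi)=\tau(E\Phi)\geq1+\tau(\log E\Phi)$, for $w\leq1$ we obtain
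\begin{equation}
\Vert1-\Phi\Vert_{2}^{2}\leq2-2\tau(\Phi)\leq\tau(\log w^{-1}).\label{outer}
\end{equation}

\begin{theorem}
The pair $(H^{1}(\mathcal{A}),\mathcal{A})$ is a partial retract of $\bar{L}$, and hence a Calder\'{o}n pair.
\end{theorem}

\begin{proof}
We verify condition (c) of Theorem \ref{th:main} with $A=H^{2}(\mathcal{A})$. This space is of class $1/2$ by (\ref{PX}) and H\"{o}lder's inequality. The pair is normal because the unit ball of $\mathcal{A}$ is weak$^{\ast}$ compact. It suffices to show that $(H^{2}(\mathcal{A}),\mathcal{A})$ has property (D) for every $\mathcal{A}$. Indeed, the case $\mathcal{A}=\mathcal{M}$, together with (\ref{PX}) and Lemma \ref{lem:sub}, then gives property (D) for the dual pair of $(H^{1}(\mathcal{A}),H^{2}(\mathcal{A}))$.

We replace the characteristic functions of Example \ref{ex} by outer factors, a device familiar from the work of Jones. Let $u$ be adapted to a $2$-lacunary sequence $t$. By weak$^{\ast}$ compactness we may assume that $u_{j}=0$ for $j>N$, provided that our bounds do not depend on $N$. Put $X_{j}=0$ for $j\geq N$. Descending from $j=N$, define
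\[
w_{j}=\min\Big(1,\frac{3-X_{j}}{2}\Big)=\Phi_{j}\Phi_{j}^{\ast},\qquad X_{j-1}=X_{j}+\Phi_{j}|u_{j}^{\ast}|\Phi_{j}^{\ast}.
\]
Since $|u_{j}^{\ast}|\leq1$, we have $3-X_{j-1}\geq(3-X_{j})/2$. Hence all the $w_{j}$ are positive and invertible, and $\sum_{j}\Phi_{j}|u_{j}^{\ast}|\Phi_{j}^{\ast}\leq3$. Moreover $\Vert X_{j}\Vert_{2}\leq2t_{j+1}$ and $3-X_{j}\geq2^{-m}(3-X_{j+m})$ for $m\geq0$. Therefore
\[
\tau\big(\chi_{(0,2^{-m})}(w_{j})\big)\leq\tau\big(\chi_{(1,\infty)}(X_{j+m})\big)\leq4t_{j+m+1}^{2}.
\]
Summing over $m$, we get $\tau(\log w_{j}^{-1})\leq\frac{16}{3}(\log2)t_{j+1}^{2}\leq4t_{j+1}^{2}$. By (\ref{outer}), $\Vert1-\Phi_{j}\Vert_{2}\leq2t_{j+1}$.

In the same way we find contractions $\Psi_{j}\in\mathcal{A}$ with $\sum_{j}\Psi_{j}^{\ast}|u_{j}|\Psi_{j}\leq3$ and $\Vert1-\Psi_{j}\Vert_{2}\leq2t_{j+1}$. Let $v_{j}=\Phi_{j}u_{j}\Psi_{j}$ for $j\leq N$, and $v_{j}=0$ otherwise. Then $v_{j}\in\mathcal{A}$ and $\Vert u_{j}-v_{j}\Vert_{2}\leq4t_{j+1}$. Finally, write $u_{j}=|u_{j}^{\ast}|^{1/2}U_{j}|u_{j}|^{1/2}$ with partial isometries $U_{j}$. For $|c_{j}|\leq1$, the Cauchy-Schwarz inequality for rows and columns gives
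\[
\Big\Vert\sum_{j}c_{j}v_{j}\Big\Vert\leq\Big\Vert\sum_{j}\Phi_{j}|u_{j}^{\ast}|\Phi_{j}^{\ast}\Big\Vert^{1/2}\Big\Vert\sum_{j}\Psi_{j}^{\ast}|u_{j}|\Psi_{j}\Big\Vert^{1/2}\leq3.\qedhere
\]
\end{proof}

\end{document}
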